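# BGG resolutions for •-unitary modules of graded Hecke algebras of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch and Ciubotaru identified the •-unitary dual of the graded Hecke algebra of type A with the ladder representations, and resolved these by standard modules. We extend both results to every root system. We determine the •-unitary dual for all positive parameters. For equal parameters, and for all of Lusztig's geometric unequal parameters, we prove that every •-unitary simple module has a resolution by direct sums of standard modules, graded by orbit dimension. The proof is uniform in the type. It rests on a Kostant-type vanishing theorem for extensions with discrete series.

## 1. Introduction

Let $\mathfrak a$ be a Euclidean space and $R\subset\mathfrak a^*$ a reduced crystallographic root system, with base $\Pi$, Weyl group $W$ and $W$-invariant parameters $k_\alpha>0$. The graded Hecke algebra is $\mathbb H=\mathbb C[W]\otimes\mathbb A$, where $\mathbb A=S(\mathfrak a_{\mathbb C}^*)$, with relations
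$$\omega t_\alpha-t_\alpha s_\alpha(\omega)=k_\alpha\,\omega(\alpha^\vee)\qquad(\alpha\in\Pi,\ \omega\in\mathfrak a^*).$$
Here $t_\alpha\in\mathbb C[W]$ is the simple reflection. Let $\bullet$ be the conjugate-linear anti-involution fixing $\mathfrak a^*$ and each $t_\alpha$.

Modules are finite dimensional and have real weights, that is, weights in $\mathfrak a$. The latter is automatic for •-unitary modules. A module is *calibrated* if $\mathbb A$ acts semisimply on it.

### 1.1. Known results

Barbasch and Ciubotaru [BC] identify the •-unitary dual in type A with the ladder representations. They resolve each one by direct sums of standard modules, using the Arakawa–Suzuki functor (see also Suzuki [Su]). The Euler characteristic is the determinantal formula of Tadić and Lapid–Mínguez [LM].

They raise the problem of finding the •-unitary dual in arbitrary type, and relate it to the calibrated modules of Ram [Ra] and Kriloff–Ram [KR]. The spherical case with equal parameters is settled in [BC2].

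Atobe [At] defined ladder representations of $Sp(2n)$ and $SO(2n+1)$ and proved a determinantal formula for them. Renard recently constructed resolutions for $GL(n)$ directly [Re1], and then for Atobe's representations, graded by orbit dimension [Re2]. The latter is the most general result of this kind that I know. Renard asks which irreducible representations admit such resolutions. The existing proofs depend on the Arakawa–Suzuki functor or on the combinatorics of segments.

### 1.2. The unitary dual

Join $\mu\in\mathfrak a$ to $s_\alpha\mu$ by an *$\alpha$-edge* if $\alpha\in\Pi$ and $\alpha(\mu)\notin\{0,\pm k_\alpha\}$. For $J\subset\Pi$, a *$J$-class* is a connected component for the edges with $\alpha\in J$. A *class* is a $\Pi$-class.

**Theorem A.** *For any $R$ and any positive parameters, taking the set of weights is a bijection from the •-unitary simple modules to the classes $\Omega$ with the following properties.*

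* **(U1)** *$|\alpha(\mu)|\ge k_\alpha$ for all $\mu\in\Omega$ and $\alpha\in\Pi$.*
* **(U2)** *Suppose $|J|=2$ and a root of $R_J$ vanishes at $\mu\in\Omega$. Then either $R_J$ has type $B_2$ or $G_2$ and the $J$-class of $\mu$ is $\{\mu\}$, or $R_J$ has type $G_2$ and that $J$-class is $\{\mu,s_\beta\mu\}$ with $\beta\in J$ and $|\beta(\mu)|=2k_\beta$.*

The proof uses the seminormal-form method of [Ra, KR]. Our main results are Theorems B and C.

### 1.3. Resolutions

Let $G$ be a connected complex reductive group and $P=MU$ a parabolic subgroup. Let $\mathcal L$ be an irreducible cuspidal local system on a nilpotent orbit $\mathcal C\subset\mathfrak m$. Fix an $\mathfrak{sl}_2$-triple $(e_0,h_0,f_0)$ in $\mathfrak m$ with $e_0\in\mathcal C$.

Lusztig [L1, §2] attaches to these data an algebra $\mathbb H$, which we specialize at $\mathbf r=1/2$ and call *geometric*. The space $\mathfrak a$ is the real span of the central cocharacters of $M$. The roots are the indivisible weights of $\mathfrak a$ on $\mathfrak g$, those in $\mathfrak u$ being positive. The number $k_\alpha-1$ is the largest eigenvalue of $\operatorname{ad}(h_0/2)$ on $\mathfrak g^{(\alpha)}=\mathfrak g^\alpha\oplus\mathfrak g^{2\alpha}$. Taking $M$ to be a torus gives every root system with $k\equiv1$.

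For $\mu\in\mathfrak a$ put $\lambda_\mu=h_0/2-\mu$. Write $\mathfrak s_i(\mu)$ for the $i$-eigenspace of $\operatorname{ad}\lambda_\mu$ on a stable subspace $\mathfrak s$. With $\mathfrak u^-$ the opposite nilradical, put
$$c(\mu)=\dim\mathfrak u^-_1(\mu)-\dim\mathfrak u^-_0(\mu).$$
If $M$ is a torus, then $c(\mu)=\#\{\alpha>0:\alpha(\mu)=1\}-\#\{\alpha>0:\alpha(\mu)=0\}$.

**Definition.** A *ladder module* is a calibrated simple module such that, whenever an $\alpha$-edge starts at one of its weights $\mu$, none of $0,\pm1$ is an eigenvalue of $\operatorname{ad}\lambda_\mu$ on $\mathfrak g^{(\alpha)}$.

**Every •-unitary simple module is a ladder module**, because (U1) gives $|\alpha(\mu)|>k_\alpha$ along edges. **If $M$ is a torus, every calibrated simple module is a ladder module.**

For $J\subset\Pi$, write the parabolic subalgebra as $\mathbb H_J=\mathbb H_J^0\otimes\mathbb A^J$, where $\mathbb H^0_J$ has rank $|J|$ and $\mathbb A^J$ is central. It is the geometric algebra of a Levi subgroup $G_J$, and we write $c_J$ for the corresponding function $c$.

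For dominant $\nu\in\mathfrak a$, let $I=I(\nu)$ be the set of simple roots vanishing at $\nu$. An $\mathbb H_I$-module is *$\nu$-tempered* if its weights lie in $\nu-\sum_{\alpha\in I}\mathbb R_{\ge0}\alpha^\vee$. A *type* is a pair $\theta=(\nu,O)$, where $O$ is the $W_I$-orbit containing the weights of some simple $\nu$-tempered module. Put $\mathbb H_\theta=\mathbb H_I$, and call a $\nu$-tempered module with weights in $O$ *$\theta$-tempered*.

The *standard modules* are $\Delta(\theta,\tau)=\mathbb H\otimes_{\mathbb H_\theta}\tau$, with $\tau$ simple and $\theta$-tempered. Each has a unique simple quotient $L(\theta,\tau)$, and this parametrizes the simple modules [Ev]. Put
$$d(\theta)=c(\mu)-c_I(\mu)\qquad(\mu\in O).$$
By Lemma 2 below, this is the codimension of the orbit of the Langlands parameter in $\mathfrak g_1$.

**Theorem B.** *Let $L$ be a ladder module of a geometric algebra. Then $c(\mu)$ takes a single value $c=c(L)$ on the weights of $L$, and there is an exact sequence*
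$$0\to C_\ell\to\dots\to C_0\to L\to0,\qquad C_i=\bigoplus_{d(\theta)=c-i}\ \bigoplus_\tau\Delta(\theta,\tau)^{\oplus m(\theta,\tau)}.$$
*Here $\ell\le\min(c,|\Pi|)$, and $C_0$ is the standard module of $L$. In particular,*
$$[L]=\sum(-1)^{c-d(\theta)}m(\theta,\tau)\,[\Delta(\theta,\tau)],\qquad m(\theta,\tau)\ge0 .$$

A *discrete series* of $\mathbb H_J^0$ is a simple module $\sigma$ with weights in $-\sum_{\alpha\in J}\mathbb R_{>0}\alpha^\vee$. Call $\delta=(J,\sigma)$ a *test pair* for $\theta=(\nu,O)$ if $J\subset I(\nu)$ and $\sigma_\nu=\sigma\otimes\mathbb C_\nu$ has its weights in $O$. Let $X[J,\nu]$ be the generalized $\nu$-eigenspace of $\mathbb A^J$ on $X$, and put
$$E^i_\delta(X)=\operatorname{Ext}^i_{\mathbb H_J^0}(X[J,\nu],\sigma).$$

**Theorem C.** *Let $L$ be a ladder module and $\delta$ a test pair for $\theta$. Then $E^i_\delta(L)=0$ unless $i=c(L)-d(\theta)$. For this $i$,*
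$$\sum_\tau m(\theta,\tau)\dim E^0_\delta(\tau)=\dim E^i_\delta(L)=\frac{(-1)^i}{|W_J|}\sum_{w\in W_J}\det{}_{\mathbb RJ}(1-w)\operatorname{tr}(w|L[J,\nu])\operatorname{tr}(w|\sigma).\tag{1}$$
*If $J=I(\nu)$, the left side is $m(\theta,\sigma_\nu)$.*

### 1.4. Comparison with earlier work

For $G=GL(n)$, Theorem B gives a resolution with the same terms as that of [BC]. It applies equally in types $D_n$, $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. For example, it applies to the one-$W$-type modules of [BM], on which $\omega$ acts by the self-adjoint operator $\frac12\sum_{\beta>0}k_\beta\omega(\beta^\vee)t_{s_\beta}$.

Through the equivalences used in [BC], the equal-parameter case covers, for every split $p$-adic group, all irreducible Iwahori-spherical representations with real infinitesimal character and semisimple minimal Jacquet module.

The theorem also gives more for classical groups. The exponents of Atobe's representations satisfy (U1), by his rule for derivatives [At, Proposition 3.6]. Our class is larger: for $G=Sp(2n)$ with $n\ge2$, the character of weight $(n-\frac32,\dots,\frac12,-\frac12)$ is •-unitary, but its Langlands parameter has segments with a repeated endpoint. We do not reprove Renard's further result that the multiplicities are at most one for Atobe's representations.

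Section 5 shows that, for unequal parameters, "ladder" cannot be weakened to "calibrated" in Theorem B.

## 2. Calibrated modules and Theorem A

If $v$ has weight $\mu$ and $\alpha(\mu)\ne0$, put $y=k_\alpha/\alpha(\mu)$ and $\varphi_\alpha v=t_\alpha v-yv$. Then $\varphi_\alpha v$ is zero or has weight $s_\alpha\mu$, and $\varphi_\alpha^2v=(1-y^2)v$.

The following lemma is close to results of [Ra, KR, BC]. We prove it for all positive parameters.

**Lemma 1.** *A simple module $L$ is calibrated if and only if no simple root vanishes at any of its weights. In that case:*

1. *Its weights form one class and have multiplicity one. Its restriction to $\mathbb H_J$ is a direct sum of simple modules, one for each $J$-class.*
2. *Among calibrated simple modules, it is determined by any one weight.*
3. *It is •-unitary if and only if its weights satisfy (U1).*

*Proof.* If $v$ has weight $\mu$ and $\alpha(\mu)=0$, then $\alpha t_\alpha v=2k_\alpha v$ and $\alpha v=0$. So $\alpha$ does not act semisimply.

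Conversely, let $X$ be any module generated by a vector $v$ of weight $\mu$, such that no simple root vanishes at a weight of $X$. For each $w\in W$, apply the operators $\varphi_\alpha$ to $v$ along a reduced word for $w$, obtaining $v_w$. By induction on length, the $v_w$ span $\mathbb C[W]v=X$.

Suppose $w$ makes negative a positive root vanishing at $\mu$. Then the word passes through a point at which a simple root vanishes. That point is not a weight, so $v_w=0$. Each coset $wW_\mu$ contains just one element with no such inversion. Hence the generalized weight spaces of $X$ are one-dimensional, and the one at $s_\alpha\mu$ is $\mathbb C\varphi_\alpha v$.

Apply this to $L$. If $\varphi_\alpha v\ne0$, then $\varphi_\alpha v$ also generates $L$, so $\varphi_\alpha^2v\neq0$. Thus $\varphi_\alpha v\ne0$ exactly along edges, which proves (1).

For (2), take $v\in L$ and $v'\in L'$ of the same weight. The submodule of $L\oplus L'$ generated by $(v,v')$ has one-dimensional weight spaces. It is therefore the graph of an isomorphism.

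For (3), the hermitian dual of $L$ is isomorphic to $L$ by (2). So $L$ has a nondegenerate invariant sesquilinear form, unique up to a scalar. The weight lines are orthogonal, and $(\varphi_\alpha v,\varphi_\alpha v)=(1-y^2)(v,v)$. The form can be scaled to be positive definite exactly when $|y|<1$ on every edge. ∎

**Proof of Theorem A.** A •-unitary module is calibrated, since $\mathfrak a^*$ acts by commuting self-adjoint operators. By Lemma 1, it remains to decide which classes $\Omega$ satisfying (U1) are weight sets.

On an orthonormal basis $(v_\mu)_{\mu\in\Omega}$, define
$$\omega v_\mu=\omega(\mu)v_\mu,\qquad t_\alpha v_\mu=yv_\mu+\sqrt{1-y^2}\,v_{s_\alpha\mu},\quad y=k_\alpha/\alpha(\mu).\tag{2}$$
The quadratic and cross relations hold. So (2) defines a •-unitary simple module provided the braid relation holds on each $J$-class with $|J|=2$.

If such a $J$-class carries a unitary module, that module is given by (2). When the class is a path, this follows by rescaling the basis. Otherwise the class is a whole regular orbit, and one also uses the braid relation for the intertwiners $\varphi_\alpha$. By Lemma 1(1), the problem is therefore reduced to rank two.

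A regular class always carries a module, namely a simple subquotient of a principal series. It is unitary by Lemma 1.

Now take a singular orbit, with $|W|=2m$. List it as $\mu_1,\dots,\mu_m$, where $\mu_1$ is dominant and $\mu_{j+1}=s_{\alpha_j}\mu_j$. Put $y_j=k_{\alpha_j}/\alpha_j(\mu_j)>0$. Then $y_j=y_{m-j}$, and $y_1=2y_3$ when $m=6$.

A simple root vanishes at each of $\mu_1$ and $\mu_m$. So (U1) forces $\Omega=\{\mu_{a+1},\dots,\mu_b\}$ with $1\le a<b<m$, $y_a=y_b=1$, and $y_j<1$ for $a<j<b$. This leaves three cases.

* *$\Omega$ is a point.* The two reflections act by opposite signs. The braid relation holds for $m=4,6$ and fails for $m=3$.
* *$\Omega=\{\mu_{m/2},\mu_{m/2+1}\}$ with $m=4$ or $6$.* The product of the two reflections is a rotation of trace $-2y_{m/2}$. Its order divides $m$ exactly when $m=6$ and $y_3=1/2$.
* *$m=6$ and $\Omega=\{\mu_2,\dots,\mu_5\}$.* Here $y_3=1/2$ and $y=y_2\in(0,1)$. The fixed space of $t_{\alpha_1}$ has orthonormal basis $v_{\mu_5}$, $(\sqrt3v_{\mu_3}+v_{\mu_4})/2$. The compression of $t_{\alpha_2}$ to this space has trace $-3y/2$ and determinant $(3y^2-1)/4$. In a representation of $W$ its eigenvalues would lie in $\{\pm1,\pm\frac12\}$. Then $3y$ and $3y^2$ would both be integers, which is impossible.

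The cases that survive are those of (U2). ∎

## 3. Two geometric lemmas

From now on $\mathbb H$ is geometric. We take the inner product on $\mathfrak a$ from an invariant form on $\mathfrak g$ that is positive on real cocharacters.

By [L1, §2], $e_0$ is distinguished in $\mathfrak m$, and each $w\in W=N_G(M)/M$ has a representative $\dot w$ centralizing $(e_0,h_0,f_0)$. Thus $\lambda_{w\mu}=\operatorname{Ad}(\dot w)\lambda_\mu$.

Conjugation by $\dot s_\alpha$ changes $\mathfrak u^-$ only by exchanging $\mathfrak g^{(-\alpha)}$ for $\mathfrak g^{(\alpha)}$. Hence $c$ is constant along the edges of a ladder module $L$, and $c(L)$ is well defined.

The simple summands of $L|_{\mathbb H_J}$ are ladder modules. So is $\iota L$, the twist of $L$ by the involution $t_\alpha\mapsto-t_\alpha$, $\omega\mapsto-\omega$.

We use Lusztig's description of tempered modules in the following form.

**(G)** Let $\tau$ be a simple $0$-tempered module. It is the $\iota$-twist of a geometric standard module attached to an $\mathfrak{sl}_2$-triple $(e,h,f)$ and an irreducible representation $\rho$ of $\Gamma=\pi_0Z_G(e,h,f)$. If $\tau$ is a discrete series, then $e$ is distinguished [L3, Theorems 1.21, 1.22].

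Put $\mathcal P_e=\{gP:\operatorname{Ad}(g^{-1})e\in\mathcal C+\mathfrak u\}$, and let $H_*$ denote Borel–Moore homology with coefficients induced by $\mathcal L$. The standard module is the $\rho$-multiplicity space in a specialization of the equivariant homology of $\mathcal P_e$, and $\mathbb A$ acts by equivariant Chern classes [L1, §8]. The localization theorem therefore gives the generalized weight spaces:
$$\tau_\mu=\operatorname{Hom}_\Gamma(\rho,H_*(Y_\mu)),\qquad Y_\mu=\{gP\in\mathcal P_e:\operatorname{Ad}(g^{-1})(h/2)\in\operatorname{Ad}(P)\lambda_\mu\}.$$
The $Y_\mu$ exhaust the $h$-fixed locus of $\mathcal P_e$ because $e_0$ is distinguished. For a character $\omega$ of $P$, the operator $\omega-\omega(\mu)$ acts on $\tau_\mu$ as a nonzero multiple of the ordinary Chern class of $\omega$.

Finally, $\rho$ occurs in $H_{2N}(\mathcal P_e)$ for an integer $N\ge\dim\mathcal P_e$. This is the generalized Springer correspondence ([L0, 1.2, 6.5] and [L2, 24.8]).

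For a type $\theta=(\nu,O)$, let $X[\theta]$ be the sum of the generalized weight spaces of $X$ with weights in $O$. It is an $\mathbb H_\theta$-summand of $X$, and $X\mapsto X[\theta]$ is exact. The next lemma is a version, for weights, of the usual closure order.

**Lemma 2.** *The number $d(\theta)$ is well defined and nonnegative, and $\Delta(\theta,\tau)[\theta]=\tau$. If $\theta'\ne\theta$ and $\Delta(\theta,\tau)[\theta']\ne0$, then $d(\theta')<d(\theta)$.*

*Proof.* Let $\mathfrak q=\mathfrak g_I\oplus\mathfrak n$ be the standard parabolic subalgebra for $I=I(\nu)$. Then $d(\theta)=\dim\mathfrak n_1^-(\mu)-\dim\mathfrak n_0^-(\mu)$, which is invariant under $W_I$.

Let $\mu$ be a weight of $\tau$. By (G) for $G_I$, we may conjugate the triple of $\tau$ in $G_I$ so that
$$h/2=\lambda_\mu+\nu,\qquad e\in\mathfrak p\cap\mathfrak g_I .$$
The eigenvalues of $h$ are then positive on $\mathfrak q_1(\mu)$ and negative on $\mathfrak n^-_0(\mu)$. So $\operatorname{ad}e$ maps $\mathfrak q_0$ onto $\mathfrak q_1$, and maps $\mathfrak n_0^-$ injectively into $\mathfrak n_1^-$. Consequently:

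> (∗) The $Z_G(\lambda_\mu)$-orbit of $e$ has codimension $d(\theta)$ in $\mathfrak g_1(\mu)$, and its closure contains $\mathfrak q_1(\mu)$.

After conjugating $e$ by $W_I$, (∗) holds for every $\mu\in O$.

The weights of $\Delta(\theta,\tau)$, with multiplicity, are the $w\mu$, where $\mu$ is a weight of $\tau$ and $w$ is minimal in $wW_I$. Suppose $\mu'=w\mu$ lies in $O'$, where $\theta'=(\nu',O')$. Since $w$ keeps the positive roots of $I$ positive,
$$\operatorname{Ad}(\dot w)e\in\mathfrak p_1(\mu')\subset\mathfrak q'_1(\mu').$$
By (∗) for $\theta$ and for $\theta'$, we get $d(\theta')\le d(\theta)$. Equality holds only if the two orbits coincide.

In that case $|h|=|h'|$. Since $|\lambda_\mu|^2=|h/2|^2+|\nu|^2$, and likewise for $\mu'$, we get $|\nu|=|\nu'|$. Now $w\nu-\mu'$ is a nonnegative combination of positive coroots, so
$$|\nu'|^2=(\mu',\nu')\le(w\nu,\nu')\le|\nu|\,|\nu'|.$$
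Hence $w\nu=\nu'$. By dominance $\nu=\nu'$, so $w=1$ and $\theta=\theta'$. This proves both remaining assertions. ∎

The next proof adapts the partition of Springer fibres in [DLP].

**Lemma 3.** *A calibrated simple $0$-tempered module $\tau$ has a weight $\mu$ with $c(\mu)=0$.*

*Proof.* Use the notation of (G), and grade $\mathfrak g$ by $h/2$. Let $s\in\mathbb C^\times$ act on $G/P$ by $s^h$. The attracting sets $S$ of the fixed components, as $s\to0$, are the orbits of the parabolic subgroup $G_{\ge0}$. Let $\pi$ be the limit map. The pieces $Z^\circ=\mathcal P_e\cap S$ partition $\mathcal P_e$ and are stable under $Z_G(e,h,f)$.

*Purity.* Let $\Sigma=e+\ker\operatorname{ad}f$ be the Slodowy slice. Consider the local system induced by $\mathcal L^\vee$ on
$$\{(x,gP)\in\Sigma\times G/P:\operatorname{Ad}(g^{-1})x\in\mathcal C+\mathfrak u\},$$
and let $\mathcal F$ be its extension by zero to $\Sigma\times G/P$. Cuspidal local systems are clean [L2, 23.1], and $G\times\Sigma\to\mathfrak g$ is smooth. So $\mathcal F$ is a shifted intersection complex, and is pure.

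It is equivariant for the action $(x,gP)\mapsto(s^{-2}\operatorname{Ad}(s^h)x,\,s^hgP)$. This action is repelling along $\Sigma$, so its attracting sets are the sets $\{e\}\times S$. Hyperbolic localization preserves purity [Br]. Hence
$$\mathcal F_S=\pi_!(\mathcal F|_{\{e\}\times S})$$
is a pure complex on a projective variety.

The compactly supported cohomology of $Z^\circ$ is therefore pure, and its spectral sequence for $\mathbb C^\times$-equivariant cohomology degenerates. By localization, a piece with no fixed points has zero homology.

*Choice of the weight.* Since $\rho$ occurs in $H_{2N}(\mathcal P_e)$, it occurs in $H_{2N}(Z^\circ)$ for some piece. That piece has fixed points, and its fixed locus is some $Y_\mu$. Conjugate the triple so that $h/2=\lambda_\mu$. Then $S=G_{\ge0}P/P$.

Let $Z=\{gP\in S:\operatorname{Ad}(g^{-1})e\in\mathfrak p\}$. It is the fibre over $e$ of
$$G_{\ge0}\times^{G_{\ge0}\cap P}\mathfrak p_{\ge1}\to\mathfrak g_{\ge1}.$$
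As $e$ lies in the open orbit, $Z$ is smooth and equidimensional. It is closed and $\mathbb C^\times$-stable in $S$. By Białynicki-Birula's theorem, $\pi$ makes it an affine-space bundle over its fixed locus.

That fixed locus is the fibre over $e$ of $G_0\times^{G_0\cap P}\mathfrak p_1\to\mathfrak g_1$. So it is smooth of pure dimension
$$r=\dim\mathfrak u_0^--\dim\mathfrak u_1^-=-c(\mu).$$

The grading of $\mathfrak m$ is that of $h_0/2$. Thus $\mathcal C\cap\mathfrak m_1$ is open in $\mathfrak m_1$, and $\mathcal C\cap\mathfrak m_{\ge1}=(\mathcal C\cap\mathfrak m_1)+\mathfrak m_{>1}$. It follows that $Y_\mu$ is open in the fixed locus of $Z$, and that $Z^\circ$ is its full preimage in $Z$. Since $\dim Z^\circ\le N$ and $H_{2N}(Z^\circ)\neq0$, we have $\dim Z^\circ=N$. So $\rho$ occurs in $H_{2r}(Y_\mu)$.

*Hard Lefschetz.* Up to shift and twist, the pure complex $\mathcal F_S$ is the extension by zero of the local system on $Y_\mu$. That extension is therefore a shifted intersection complex. Let $\omega$ be a character defining an ample line bundle on $G/P$. By hard Lefschetz, the $r$-th power of its Chern class is a $\Gamma$-isomorphism $H_{2r}(Y_\mu)\to H_0(Y_\mu)$.

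Thus $(\omega-\omega(\mu))^r\ne0$ on $\tau_\mu$. Since $\tau$ is calibrated, $r=0$. ∎

**Corollary 4.** *If $L=L(\theta,\tau)$ is a ladder module, then $c(L)=d(\theta)$.*

*Proof.* The module $\tau=L[\theta]$ is calibrated. Lemma 3 for $G_I$, after a central twist, gives a weight $\mu$ of $\tau$ with $c_I(\mu)=0$. Then $c(L)=c(\mu)=d(\theta)$. ∎

## 4. Proof of Theorems B and C

### 4.1. Test functors

We use four published facts. In each, $\sigma$ is a discrete series of $\mathbb H_J^0$. In the first three, Ext is taken over $\mathbb H_J^0$.

* **(E1)** $\operatorname{Ext}^i(T,\sigma)=0$ for $i>0$ and $T$ tempered [Ch, Theorem 1.2].
* **(E2)** Let $X$ be simple and calibrated. If $\operatorname{Ext}^i(X,\sigma)\ne0$, then $\operatorname{Ext}^{|J|-i}(\iota X,\sigma')\ne0$ for some discrete series $\sigma'$.
* **(E3)** $\operatorname{Ext}^*(X,\sigma)$ is computed by a complex with terms $\operatorname{Hom}_{W_J}(X\otimes\Lambda^i(\mathbb CJ),\sigma)$ [Ch, §3].
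* **(E4)** If $(J,\sigma)$ is a test pair for $\theta$, then $\mathbb H_\theta\otimes_{\mathbb H_J}\sigma_\nu$ is semisimple. Up to a central twist, it is unitarily induced from a discrete series [So, Theorem 7.2 ff.].

Fact (E2) is Chan's duality [Ch, Theorem 1.1] between $\operatorname{Ext}^i(X,\sigma)$ and $\operatorname{Ext}^{|J|-i}(X^*,\iota(\sigma)^\bullet)$. In that statement, $X^\bullet$ is the linear dual for the linear version of $\bullet$. It has the same weights as $X$, so $X^\bullet\cong X$ by Lemma 1. The module $X^*$ is the twist of $X^\bullet$ by $-w_0$. Twisting both arguments by $\iota$ and by $-w_0$ gives (E2).

The same linear duality exchanges induction and coinduction. So coinduced modules have the same weights as induced ones, and (E4) also holds for coinduction.

The groups $E_\delta^i(X)$ are $\mathbb A^J$-modules, and they make sense for bounded complexes. By central characters, they depend only on $X[\theta]$.

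**Lemma 5.** *Fix $\theta=(\nu,O)$, and let $\delta=(J,\sigma)$ range over its test pairs.*

1. *If $\theta'\ne\theta$, then $E^*_\delta(\Delta(\theta',\tau'))=0$.*
2. *On $\theta$-tempered modules, $E^i_\delta=0$ for $i>0$. A $\theta$-tempered module killed by every $E^0_\delta$ is zero.*
3. *If $T$ is $\theta$-tempered and $\mathbb A^J$ acts by scalars on every $E^0_\delta(T)$, then $T$ is semisimple.*

*Proof.* (1) Put $\Delta=\Delta(\theta',\tau')$, and suppose $E_\delta^*(\Delta)\ne0$. Then $\Delta[\theta]\ne0$, so $d(\theta)<d(\theta')$ by Lemma 2. Consider the spectral sequence
$$\operatorname{Ext}^p_{\mathbb A^J}(\mathbb C_\nu,E^q_\delta(\Delta))\Rightarrow\operatorname{Ext}^{p+q}_{\mathbb H_J}(\Delta,\sigma_\nu).$$
For the least $q$ with $E^q_\delta(\Delta)\ne0$, the term with $p=0$ is nonzero and survives. So $\operatorname{Ext}^*_{\mathbb H}(\Delta,F)\ne0$, where $F=\operatorname{Hom}_{\mathbb H_J}(\mathbb H,\sigma_\nu)$. Frobenius reciprocity gives $F[\theta']\ne0$.

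But $F$ has the same weights as the module induced from the $\theta$-tempered module $\mathbb H_\theta\otimes_{\mathbb H_J}\sigma_\nu$. Lemma 2 now gives $d(\theta')<d(\theta)$, a contradiction.

(2) If $T$ is $\theta$-tempered, then $T[J,\nu]$ is a tempered $\mathbb H^0_J$-module, and (E1) applies. If $T\ne0$, choose $J\subset I(\nu)$ minimal with $T[J,\nu]\ne0$. Any simple $\mathbb H_J^0$-quotient of $T[J,\nu]$ is then a discrete series. It gives a test pair with $E_\delta^0(T)\ne0$.

(3) By hypothesis, the elements of $E^0_\delta(T)$ are $\mathbb H_J$-linear maps $T\to\sigma_\nu$. Let $T'$ be the common kernel, over all $\delta$, of the adjoint maps $T\to\operatorname{Hom}_{\mathbb H_J}(\mathbb H_\theta,\sigma_\nu)$.

The restriction $E^0_\delta(T)\to E^0_\delta(T')$ is zero by construction and surjective by (2). Hence $T'=0$ by (2). So $T$ embeds in a sum of modules that are semisimple by (E4). ∎

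### 4.2. Successive cones

The following construction is a derived version of Johnson's method of successive cokernels, which is also used in [Re2].

Let $L$ be a ladder module and $c=c(L)$. We work with bounded, homologically graded complexes having the generalized central character of $L$. Only finitely many types occur.

Say that $X$ has *level at most $p$* if every composition factor $L(\theta,\tau)$ of its homology has $d(\theta)\le p$. By Lemma 2, this holds exactly when $X[\theta]$ is acyclic for all $\theta$ with $d(\theta)>p$. In that case $X[\theta]$ has $\theta$-tempered homology whenever $d(\theta)=p$.

Put $X_0=L$, which has level at most $c$ by Corollary 4. Given $X_i$ of level at most $c-i$, define
$$T_\theta=X_i[\theta]\quad\text{for } d(\theta)=c-i,\qquad D_i=\bigoplus_{d(\theta)=c-i}\mathbb H\otimes_{\mathbb H_\theta}T_\theta,\qquad X_{i+1}=\operatorname{Cone}(D_i\to X_i),$$
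where the map is given by the action of $\mathbb H$.

By Lemma 2, $D_i[\theta]\to X_i[\theta]$ is a quasi-isomorphism whenever $d(\theta)\ge c-i$. So $X_{i+1}$ has level at most $c-i-1$. Since $d\ge0$, the complex $X_{c+1}$ is acyclic.

Let $\delta$ be a test pair for $\theta$, with $d(\theta)=c-i$. Lemma 5(1) shows that $E^*_\delta(D_j)=0$ for $j<i$. Together with Lemma 5(2), this gives $\mathbb A^J$-linear isomorphisms
$$E^q_\delta(L)\cong E^q_\delta(X_i)\cong E^q_\delta(T_\theta)\cong E^0_\delta(H_q(T_\theta)).\tag{3}$$

### 4.3. The vanishing theorem

We prove the vanishing in Theorem C by induction on $|\Pi|$, for all geometric algebras at once. The case $\Pi=\emptyset$ is trivial.

**Step 1: types with $I=I(\nu)\ne\Pi$.** The module $L[\theta]$ is a direct sum of ladder modules $L'$ of $\mathbb H_I$. By the definition of $d$, each has $c_I(L')=c-d(\theta)$. As a type for $\mathbb H_I$, the pair $\theta$ has $d=0$. The inductive hypothesis gives the claim.

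**Step 2: the upper bound when $I=\Pi$.** Here $d(\theta)=0$. All types with $d>0$ are covered by Step 1. So, by (3) and Lemma 5(2), $D_i$ has homology only in degree $i$ for each $i<c$.

Taking cones successively, $X_c$ has no homology above degree $c$. By (3),
$$E^q_\delta(L)=0\qquad\text{for }q>c(L).\tag{4}$$
This holds for every ladder module of $\mathbb H$ and every type with $I=\Pi$.

**Step 3: the lower bound when $I=\Pi$.** Now $\nu$ is central in $\mathfrak g$. Suppose $E^q_\delta(L)\ne0$, where $\delta=(J,\sigma)$. Choose a simple summand $L'$ of $L|_{\mathbb H_J}$ that contributes, and a weight $\mu$ of $L'$.

This weight is $W_J$-conjugate to a weight of $\sigma_\nu$. By (G), $\lambda_\mu+\nu=h/2$ for a triple $(e,h,f)$ with $e$ distinguished in $\mathfrak g_J$.

Suppose first that $J\ne\Pi$. By induction, $q=c_J(\mu)$. The opposite nilradical $\mathfrak n_J^-$ is a module for the triple, so
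$$c-q=\dim(\mathfrak n_J^-)_1-\dim(\mathfrak n_J^-)_0\le0 .$$

Suppose next that $J=\Pi$. The eigenvalues of $h_0$ on each $\mathfrak g^{(\alpha)}$ are symmetric about zero, so $c(-\mu)=\dim\mathfrak u_1(\mu)-\dim\mathfrak u_0(\mu)$. Since $e$ is distinguished in $\mathfrak g$ and $e_0$ is distinguished in $\mathfrak m$,
$$c(L)+c(\iota L)=(\dim\mathfrak g_1-\dim\mathfrak g_0)-(\dim\mathfrak m_1-\dim\mathfrak m_0)=-\dim\mathfrak z(\mathfrak g)+\dim\mathfrak a=|\Pi|.$$
By (E2), and by (4) applied to $\iota L$, we have $|\Pi|-q\le c(\iota L)$.

In both cases $q\ge c$. With (4), this completes the induction.

### 4.4. The resolution

By (3) and Lemma 5(2), $T_\theta$ has homology only in degree $i=c-d(\theta)$. Since $L$ is calibrated, $\mathbb A^J$ acts by scalars on $L[J,\nu]$, and hence on $E^i_\delta(L)$. By (3) and Lemma 5(3), the homology is semisimple:
$$H_i(T_\theta)=\bigoplus_\tau\tau^{\oplus m(\theta,\tau)}.$$
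So $D_i$ has just one homology module $C_i$, in degree $i$, and it has the form stated in Theorem B.

Ascending induction from $X_0=L$ shows that $X_i$ has no homology above degree $i$. Descending induction from the acyclic complex $X_{c+1}$ shows that it has none below degree $i$. Put $K_i=H_i(X_i)$. The cones give exact sequences
$$0\to K_{i+1}\to C_i\to K_i\to0,\qquad K_0=L,\quad K_{c+1}=0 .$$
Splicing them gives the resolution.

Lemma 2 and Corollary 4 identify $C_0$ with the standard module of $L$. By (E3), $E^i_\delta(L)=0$ for $i>|\Pi|$, so $C_i=0$ in that range.

The first equality in (1) is (3). The second follows by taking the Euler characteristic of the complex in (E3), which has cohomology in only one degree. This proves Theorems B and C. ∎

## 5. An example and a counterexample

**Type $G_2$.** Take $k\equiv1$, with $\alpha$ short and $\beta$ long. Let $L$ be the character with $\alpha(\mu)=1$ and $\beta(\mu)=-1$. The positive roots take the values $1,-1,0,1,2,1$ at $\mu$. So the central character is singular and $c(L)=2$. The resolution is
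$$0\to\iota L\to\operatorname{Ind}_{\{\alpha\}}\mathrm{St}_{\mu-\alpha^\vee/2}\to\operatorname{Ind}_{\{\beta\}}\mathrm{St}_{\mu+\beta^\vee/2}\to L\to0 ,$$
with dimensions $1,6,6,1$. Its last term $\iota L$ is a discrete series.

**Proposition 6.** *There is a geometric algebra with a calibrated simple module that has no resolution by direct sums of standard modules.*

*Proof.* Take $G=SO(8)$, $M=GL(1)^2\times SO(4)$, and $\mathcal C$ of Jordan type $(3,1)$. This gives type $B_2$, with $\alpha=\varepsilon_1-\varepsilon_2$, $k_\alpha=1$, and $\beta=\varepsilon_2$, $k_\beta=2$.

The principal series $\Delta$ at the regular dominant weight $(2,1)$ is standard. The vectors $v_w$ from the proof of Lemma 1 form a basis of it. Its simple quotient $L$ is calibrated, with weights $(2,1)$, $(2,-1)$, $(-1,2)$. Let $K=\ker(\Delta\to L)$, and let $\sigma$ be the one-dimensional discrete series of weight $(-1,-2)$.

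The vector $v=v_{s_\alpha w_0}$ has weight $(-1,-2)$, and $\varphi_\alpha v=v_{w_0}\ne0$. So $\sigma$ is not a submodule of $K$. On the other hand, $\varphi_\alpha v_{w_0}=0$, and $s_\beta(-1,-2)$ is not a weight of $K$. So the other four weight vectors of $K$ span a submodule, with quotient $\sigma$.

Suppose $C_1\to C_0\to L\to0$ is exact, with $C_0$ and $C_1$ direct sums of standard modules. The only standard module with a nonzero map to $L$ is $\Delta$, and that map is unique up to a scalar. Hence $K$ is a direct summand of $\ker(C_0\to L)$, and so a quotient of $C_1$.

Some standard summand of $C_1$ then maps onto $\sigma$ through $K$. The only standard module with quotient $\sigma$ is $\sigma$ itself. So $\sigma$ embeds in $K$, a contradiction. ∎

The module $L$ violates (U1), since $\beta(2,1)=1<k_\beta$. Whether every •-unitary simple module has such a resolution for non-geometric parameters remains open.
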